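\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Large-mass limit of the Black-to-White hole transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the large-spin limit of the two-vertex black-to-white hole amplitude in the Lorentzian Engle-Pereira-Rovelli-Livine model, with no cut-off and with a controlled error. The 4-simplices of this spinfoam have zero volume, and the usual stationary phase formula fails. We prove that the vertex amplitude of a generic zero-volume 4-simplex is given by an elliptic umbilic diffraction integral and decays as $j^{-35/3}$ instead of $j^{-12}$. The two-vertex amplitude decays as $j^{-131/6}$, and we find its coefficient in closed form. We then compute the crossing time for boundary states with spin variance of order $j^{-\alpha}$, for all $\alpha>0$, keeping the dependence of the areas on the bounce time. For $\alpha<2$ it is asymptotically linear in the mass, with a slope that equals the known estimate $2\pi/\gamma$ only at $\alpha=13/27$. For $\alpha\geq2$ its ratio to the mass has no limit and oscillates with the logarithm of the mass.
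\end{abstract}

\maketitle

\section{Introduction}

General relativity tells us how a black hole forms, but not how it ends. One proposal is that the geometry in a compact region tunnels into that of a white hole, while the exterior continues to solve the Einstein equations \cite{HR}. Covariant loop quantum gravity assigns to this process an amplitude that depends on the mass $m$ and on the bounce time $T$. In the Lorentzian Engle-Pereira-Rovelli-Livine (EPRL) model \cite{EPRL}, it was first written down on a spinfoam with two vertices \cite{CRSV}. The mean value of $T$, given that the transition occurs, is called the crossing time $\tau$.

\medskip

A semiclassical estimate gives $\tau\approx2\pi m/\gamma$, where $\gamma$ is the Barbero-Immirzi parameter \cite{CD,CDT}. The closest work to ours is that of Frisoni \cite{Frisoni}, who evaluated the two-vertex amplitude numerically for peak spins up to $5$, with cut-offs on the virtual and boundary spin sums. That paper uses boundary states that are sharp in the areas, labeled by an exponent $\alpha>0$, and argues that the same estimate holds independently of $\alpha$. Finer spinfoams have been constructed \cite{SRM} and studied numerically with complex critical points \cite{HQZ}. It has also been pointed out that the two-vertex geometry is classically allowed, although degenerate, so that the exponential suppression found with semiclassical states comes from the boundary state \cite{DHRST}.

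\medskip

To our knowledge, the large-spin behavior of the two-vertex amplitude itself has not been determined. The known vertex asymptotics \cite{Barrett} require a non-degenerate Hessian. This condition holds for non-degenerate 4-simplices \cite{KS}, but it fails when critical points coalesce \cite{KP}, as they do at zero volume. The non-compact integration domain is a further known difficulty \cite{KS}. Caustics are better understood for $SU(2)$ symbols: the 6j symbol of a flattened tetrahedron is described by an Airy function \cite{SG,TW}, and umbilic catastrophes occur in the 9j symbol \cite{HL}.

\medskip

Here we compute the EPRL amplitude on its caustic and derive the crossing time from it. Equation \eqref{eq:vertex_result} gives the vertex amplitude for any five points of $\R^3$ that do not lie on a sphere, no four being coplanar. Equation \eqref{eq:BW_result} gives the two-vertex amplitude. With these we find the limiting distribution of $T$ for $\alpha>0$. The result confirms the claim of \cite{Frisoni} that the boost angles drop out. It also shows that the crossing time does depend on $\alpha$ and on the spinfoam dynamics, and that it has no asymptotic slope for $\alpha\geq2$. We do not treat the crossing time for $\alpha\leq0$.

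Section \ref{sec:geometry} describes the geometry and Section \ref{sec:amplitude} defines the amplitude. We evaluate it in Section \ref{sec:computing} and obtain the crossing time in Section \ref{sec:crossing}. We work in Planck units at fixed $\gamma>0$ and write $d_j=2j+1$. The symbol $\delta$ denotes a positive constant that may change from line to line.

\section{Geometry}
\label{sec:geometry}

\subsection{Zero-volume 4-simplices}

Take five points $P_0,\dots,P_4\in\R^3$, no four of them coplanar, and let $\tau_a$ be the tetrahedron that omits $P_a$. The points satisfy one affine relation, $\sum_a\omega_a=0$ and $\sum_a\omega_aP_a=0$, which we normalize by $|\omega_a|=\mathrm{Vol}(\tau_a)$. Let $A_{ab}$ be the area of the triangle shared by $\tau_a$ and $\tau_b$. Let $n_{ab}$ be its unit normal pointing out of $\tau_a$, multiplied by the sign of $\omega_a$. Then
\begin{equation}
\label{eq:closure}
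n_{ba}=-n_{ab}\ ,\qquad\sum_{b\neq a}A_{ab}\,n_{ab}=0\ .
\end{equation}
For distinct $a,b,c$, the triangles $ab$, $bc$, $ca$ lie in three different planes through one edge. Hence $n_{ab},n_{bc},n_{ca}$ are \emph{coplanar and pairwise non-parallel}.

\medskip

\textbf{Bending mode}: consider the equations
\begin{equation}
\label{eq:bending}
v_0=0\ ,\qquad v_b-v_a=\theta_{ab}\,n_{ab}
\end{equation}
for vectors $v_a\in\R^3$ and numbers $\theta_{ab}$. They imply $\theta_{ab}n_{ab}+\theta_{bc}n_{bc}+\theta_{ca}n_{ca}=0$. If one $\theta_{ab}$ vanishes, all of them therefore vanish, so the solution is unique up to scale. To construct it, let $\psi_a$ be the affine function with $\psi_a(P_i)=\delta_{i0}$ for $i\neq a$, and put $v_a=\nabla\psi_a$. This solves \eqref{eq:bending} because $\psi_a=\psi_b$ on the triangle $ab$. It describes lifting $P_0$ into a fourth dimension. We define
\begin{equation}
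\label{eq:kappa}
\kappa=\frac12\sum_{a<b}A_{ab}\,\theta_{ab}\,|v_a\times n_{ab}|^2\ .
\end{equation}

This number has a simple meaning. The affine relation gives $(\psi_b-\psi_a)(P_b)=-\omega_0/\omega_b$, and the height of $P_b$ above the triangle along $n_{ab}$ is $-3\omega_a/A_{ab}$. Thus $\theta_{ab}=\omega_0A_{ab}/(3\omega_a\omega_b)$. The triangles $0a$ do not contribute to \eqref{eq:kappa}. Any other triangle has vertices $P_0,P_c,P_d$, and $|v_a\times n_{ab}|=|P_c-P_d|/(2A_{ab})$. Therefore
\begin{equation}
\kappa=\frac{\omega_0^2}{24\prod_a\omega_a}\sum_{1\leq c<d}\omega_c\omega_d|P_c-P_d|^2=-\frac{\omega_0^3}{24\prod_a\omega_a}\sum_a\omega_a|P_a|^2\ ,
\end{equation}
where the last step follows by placing the origin at $P_0$. The last sum vanishes exactly when $|P|^2$ agrees with an affine function on the five points. Hence $\kappa=0$ if and only if the points lie on a sphere. An analogous factor appears in the Regge Hessian of four-dimensional Pachner moves \cite{DKS}. We assume $\kappa\neq0$ and choose the sign of $v$ so that $\kappa>0$. The scale of $v$ will drop out.

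\medskip

\textbf{Quadratic forms}: for $X=(X_1,\dots,X_4)\in\R^{12}$ and $X_0=0$, we define
\begin{equation}
\label{eq:forms}
G(X)=\sum_{a<b}A_{ab}|(X_b-X_a)\times n_{ab}|^2\ ,\qquad B(X)=\sum_{a<b}A_{ab}\,n_{ab}\cdot(X_a\times X_b)\ ,\qquad Q=G-2iB\ .
\end{equation}
We use the same letters for the corresponding symmetric matrices. The kernel of $G$ is spanned by $v=(v_1,\dots,v_4)$. Since $(BX)_a=\frac12\sum_bA_{ab}X_b\times n_{ab}$, equations \eqref{eq:closure} and \eqref{eq:bending} give $Bv=0$. Thus $Qv=0$, and $Q$ has positive definite real part on the 11-dimensional space $v^\perp$. Its determinant on this space, $\det'Q$, is therefore non-zero.

\subsection{Discretization of the boundary}

We use the triangulation of \cite{CRSV,Frisoni}. The boundary of the quantum region consists of two balls $\Sigma_\pm$ joined along a sphere. Each ball is a regular tetrahedron $\tau_0$, divided at its center $P_0$ into $\tau_1,\dots,\tau_4$. The interior consists of two zero-volume 4-simplices, which are mirror images glued along $\tau_0$. The boundary graph has 4 angular links, dual to the triangles $0a$, and 12 radial links, dual to the triangles $ab$ of $\Sigma_\pm$ with $a,b\geq1$.

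Write $n_a=n_{0a}$, so that $n_a\cdot n_b=-1/3$ for $a\neq b$. In units of the area of a face of $\tau_0$,
\begin{equation}
\label{eq:BW_normals}
A_{0a}=1\ ,\qquad A_{ab}=\frac1{\sqrt6}\ ,\qquad n_{ab}=\sqrt{\frac38}\,(n_a-n_b)\ .
\end{equation}
We take $v_a=-n_a$. Then $\theta_{0a}=-1$, $\theta_{ab}=\sqrt{8/3}$ and $|v_a\times n_{ab}|^2=1/3$, and we obtain
\begin{equation}
\label{eq:BW_constants}
|v|^2=4\ ,\qquad\kappa=\frac23\ ,\qquad{\det}'Q=\frac{4\,\Omega^4}{729}\ ,\qquad\Omega\equiv5+2\sqrt6\ .
\end{equation}
The determinant is computed in Appendix \ref{app:det}.

\subsection{Boundary data}

The exterior metric assigns to each link $f$ a peak spin $\lambda_f$ and a boost angle $\zeta_f$ \cite{CRSV,Frisoni}. Put
\begin{equation}
\label{eq:lambda}
\lambda=\frac{m^2}{2\gamma}\left(1+e^{-T/2m}\right)^2\ .
\end{equation}
On the angular links, $\lambda_f=\lambda$ and $\zeta_f=T/2m$. On the radial links of $\Sigma_\pm$, $\lambda_f=\lambda/\sqrt6$ and $\zeta_f=\mp32\sqrt6/9$.

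\section{Transition amplitude}
\label{sec:amplitude}

\subsection{The EPRL vertex amplitude}

We realize the $\gamma$-simple representation of $SL(2,\mathbb C)$ on homogeneous functions of a spinor $z$, with $(g\Phi)(z)=\Phi(g^\dagger z)$. Let $\xi$ be a unit spinor with direction $n$. The EPRL map $Y$ sends the coherent state $|j,n\rangle$ to $\sqrt{d_j}\,\langle z|\xi\rangle^{2j}\langle z|z\rangle^{-1-j+i\gamma j}$. Each link then carries the function
\begin{equation}
\label{eq:link}
\varphi(h)=\langle j,n|Y^\dagger hY|j,n\rangle=d_j\int dz\ \frac{\langle\xi|z\rangle^{2j}\,\langle z|h|\xi\rangle^{2j}}{\langle z|hh^\dagger|z\rangle^{1+j-i\gamma j}}\ ,
\end{equation}
where $dz$ is the normalized invariant measure on unit spinors modulo phase. The coherent vertex amplitude is \cite{EPRL,Barrett}
\begin{equation}
\label{eq:vertex}
V(j)=\int\prod_{a=1}^4dg_a\prod_{a<b}\varphi_{ab}(h_{ab})\ ,\qquad h_{ab}=g_a^{-1}g_b\ ,\qquad g_0=1\ ,
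\end{equation}
where $\varphi_{ab}$ has spin $j_{ab}$ and direction $n_{ab}$. Up to a phase, this is the untruncated sum of the booster expansion \cite{Speziale} used in \cite{Frisoni}. We use the same Haar measure: for $g=Ue^{r\sigma_3/2}U'$ it is $dg=(4\pi)^{-1}\sinh^2r\,dr\,dU\,dU'$, with normalized measures on $SU(2)$.

Replacing $g_a$ by $-g_a$ multiplies the integrand by $(-1)^{2\sum_bj_{ab}}$. The amplitude therefore vanishes unless the spins at each node add up to an integer. We call such spins \emph{admissible}.

\subsection{The Black-to-White hole transition amplitude}

To sum over the bulk intertwiner, we insert a coherent state resolution of the identity on each face of $\tau_0$. Let $V(j;k)$ be \eqref{eq:vertex} with $h_{0a}=k_a^{-1}g_a$, where $k_a\in SU(2)$. The two-vertex amplitude at fixed spins is
\begin{equation}
\label{eq:glued}
\A(j)=\int\prod_{a=1}^4d_{j_{0a}}\,dk_a\ \overline{V(j^+;k)}\;V(j^-;k)\ .
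\end{equation}
Here $j^\pm$ consists of the four angular spins and the six radial spins of $\Sigma_\pm$. The integrand depends on $k_a$ only through the unit vector $k_an_a$, so $dk_a$ can be read as the normalized measure on the sphere.

Contracting with the extrinsic coherent state gives the amplitude of \cite{Frisoni}, with all cut-offs removed:
\begin{equation}
\label{eq:W}
W_\alpha(m,T)=\sum_j\A(j)\prod_{f=1}^{16}d_{j_f}\exp\left[\frac{\lambda_f^{\alpha+2}}2-\frac{\lambda_f^\alpha}2(j_f-\lambda_f)^2+i\gamma\zeta_fj_f\right]\ .
\end{equation}
Other conventions for the spinors and for $Y$ multiply $\A(j)$ by a spin-dependent phase. This has no effect on Section \ref{sec:crossing}.

\section{Computing the amplitude}
\label{sec:computing}

Throughout this Section, $\lambda\to\infty$ and the spins are admissible and satisfy
\begin{equation}
\label{eq:range}
|j_{ab}-\lambda A_{ab}|\leq K\lambda^{1/3}
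\end{equation}
for an arbitrary fixed $K$. All error terms are uniform in this range. We first reduce the integrals to a neighborhood of one point and then expand the action there.

\subsection{Localization}
\label{subsec:localization}

\textbf{A bound on one link}: taking absolute values in \eqref{eq:link} gives $|\varphi(h)|\leq d_j\,\Xi(h)\,\varrho_0(h)^{2j}$, where
\begin{equation}
\Xi(h)=\int\frac{dz}{\langle z|hh^\dagger|z\rangle}=\frac r{\sinh r}\ ,\qquad\varrho_0(h)=\max_{\|z\|=1}\frac{|\langle\xi|z\rangle\langle z|h|\xi\rangle|}{\|h^\dagger z\|}\leq1\ ,
\end{equation}
and $r$ is the rapidity of $h$. A second bound follows from parity, a symmetry also used in \cite{Neiman}. The matrix $Y^\dagger e^{r\sigma_3/2}Y$ is diagonal in the magnetic basis. It is complex conjugated by $r\to-r$, because the representation is unitary. It is also conjugated by $\gamma\to-\gamma$, because its entries are integrals of a positive function times $\langle z|e^{r\sigma_3}|z\rangle^{i\gamma j}$. Hence $\varphi$ is unchanged under the simultaneous replacement $h\to(h^\dagger)^{-1}$, $\gamma\to-\gamma$. It follows that
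\begin{equation}
\label{eq:link_bound}
|\varphi(h)|\leq d_j\,\Xi(h)\,\varrho(h)^{2j}\ ,\qquad\varrho(h)=\min\left\{\varrho_0(h),\ \varrho_0\big((h^\dagger)^{-1}\big)\right\}\ .
\end{equation}

The product of the ten functions $\Xi$ is integrable \cite{BB}, as the spanning tree argument of \cite{Christensen} shows. Indeed, the inequality of arithmetic and geometric means gives
\begin{equation}
\label{eq:stars}
\prod_{a<b}\Xi(h_{ab})\leq\frac15\sum_a\prod_{b\neq a}\Xi(h_{ab})^{5/2}\ ,
\end{equation}
and the right side integrates to $(\int dg\,\Xi^{5/2})^4<\infty$. In particular, for arbitrary spins,
\begin{equation}
\label{eq:poly_bound}
|\A(j)|\leq\mathrm{const}\times\prod_fd_{j_f}^3\ .
\end{equation}

\medskip

\textbf{Sequences that saturate the bound}: suppose that $\varrho(h)\to1$ along a sequence, which may be unbounded. We claim that every limit point $\hat h$ of $h/\|h\|$, with the operator norm, commutes with $n\cdot\sigma$. Choose a basis in which $\xi=(1,0)$. Since $\varrho_0(h)\to1$, there are unit spinors $z$ such that both $z$ and $z'=h^\dagger z/\|h^\dagger z\|$ tend to $\xi$ up to phases. The matrix element of $h$ between $z$ and the spinor orthogonal to $z'$ vanishes, so $\hat h_{12}=0$. The matrix $(h^\dagger)^{-1}$ has the same norm as $h$ and its upper right entry is $-\bar h_{21}$. The same argument then gives $\hat h_{21}=0$.

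Now take a sequence of configurations $(g_a,k_a)$ along which $\varrho\to1$ on all ten links. We pass to subsequences whenever needed. Consider three nodes $a,b,c\geq1$, labeled so that $\|h_{bc}\|$ is the smallest of the three norms. If one of the norms diverges, then $\|h_{ba}\|$ and $\|h_{ac}\|$ both diverge, since each norm is at most the product of the other two. Dividing $h_{ba}h_{ac}=h_{bc}$ by these two norms gives $\hat h_{ba}\hat h_{ac}=0$. Both factors have rank one, so they are non-zero multiples of spectral projectors of $n_{ab}\cdot\sigma$ and $n_{ac}\cdot\sigma$. Their product cannot vanish, because the normals are not parallel.

The three elements are therefore bounded, and their limits have the form $h_{ab}=\beta'_{ab}+\beta_{ab}\,n_{ab}\cdot\sigma$ with complex coefficients. The component of $h_{ab}h_{bc}=h_{ac}$ orthogonal to the plane of the three normals gives $\beta_{ab}\beta_{bc}=0$. So one of the elements is $\pm1$. The other two are then equal up to sign and have non-parallel axes, so they are $\pm1$ as well.

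Consequently the four matrices $g_a/\|g_a\|$ have a common limit $\hat g$, up to signs. Since $k_a^{-1}\hat g$ commutes with $n_{0a}\cdot\sigma$, so does $\hat g^\dagger\hat g$. This holds for all $a$, hence $\hat g^\dagger\hat g=1$ and $\|g_a\|^{-2}\to|\det\hat g|=1$. The sequence thus approaches the compact set
\begin{equation}
\label{eq:critical}
g_a=\pm k\ ,\qquad k_an_{0a}=k\,n_{0a}\ ,\qquad k\in SU(2)\ .
\end{equation}

\medskip

Outside any neighborhood of \eqref{eq:critical}, it follows that some link has $\varrho\leq1-\delta$. By \eqref{eq:link_bound} and \eqref{eq:stars}, this whole region contributes $O(e^{-\delta\lambda})$, including its non-compact part. For the single vertex we have $k_a=1$, and only the 16 points $g_a=\pm1$ remain. They contribute equally for admissible spins. Finally, the factor $\langle\xi|z\rangle^{2j}$ in \eqref{eq:link} confines each $z$ to a neighborhood of $\xi$, with the same error.

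\subsection{Expansion of the action}
\label{subsec:expansion}

We write $h=\exp(-iZ\cdot\sigma/2)$ with $Z\in\mathbb C^3$. In these coordinates the Lie bracket is the cross product, and the Haar density at the identity is $(4\pi)^{-4}$. We also set
\begin{equation}
c=1+i\gamma\ ,\qquad u=\re(cZ)\ ,\qquad\tilde u=|c|\im Z\ .
\end{equation}

\textbf{One link}: take $n$ along the third axis and $z\propto(1,y)$, so that $dz=d^2y/\pi$ at $y=0$. The integrand of \eqref{eq:link} is $e^{jF}/\langle z|hh^\dagger|z\rangle$, with
\begin{equation}
\label{eq:F}
F=2i\im(c\log R)-c\log(1+|y|^2)-\bar c\log\left(1+|R'/R|^2\right)\ ,
\end{equation}
where $R=h_{11}+\bar yh_{21}$ and $R'=h_{12}+\bar yh_{22}$. Clearly $\re F\leq0$. With $Z^\pm=-\frac i2(Z^1\mp iZ^2)$, the expansion to second order is
\begin{equation}
F=-i\,n\cdot u+i\im(cZ^+Z^-)-\bar c|Z^+|^2-2|y|^2+\bar y\left(cZ^--\bar c\,\overline{Z^+}\right)-y\,\bar c\left(\overline{Z^-}+Z^+\right)+\dots
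\end{equation}
The Gaussian integral over $y$ produces the factor $d_j/2j\to1$. It replaces the quadratic terms by
\begin{equation}
\label{eq:link_quadratic}
-\frac{|c|^2}2\left(|Z^+|^2+|Z^-|^2\right)+\re\left(i\gamma cZ^+Z^-\right)=-\frac14\left(|u\times n|^2+|\tilde u\times n|^2\right)\ .
\end{equation}

\medskip

\textbf{Quadratic order}: let $Z_a$ be the coordinate of $g_a$, and let $S=\sum_{a<b}A_{ab}F_{ab}$. By the Baker-Campbell-Hausdorff formula, the coordinate of $h_{ab}$ is
\begin{equation}
\label{eq:BCH}
Z_{ab}=Z_b-Z_a-\frac12Z_a\times Z_b+\frac1{12}(Z_a+Z_b)\times(Z_a\times Z_b)+\dots
\end{equation}
The linear part of $S$ vanishes by \eqref{eq:closure}. The quadratic term of \eqref{eq:BCH} contributes $\frac i2\re[cB(Z)]=\frac i2[B(u)-B(\tilde u)]$, where $u$ and $\tilde u$ now lie in $\R^{12}$. Adding \eqref{eq:link_quadratic}, the quadratic part of $S$ after the integration over $y$ is
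\begin{equation}
\label{eq:quadratic}
-\frac14\left[Q(u)+\bar Q(\tilde u)\right]\ .
\end{equation}
The Hessian of $S$ therefore has exactly two real null directions:
\begin{equation}
\label{eq:kernel}
Z_a=t\,v_a\ ,\qquad y_{ab}=0\ ,\qquad t\in\mathbb C\ .
\end{equation}
Their $y$ components vanish because $Z_{ab}^\pm$ is zero to first order in $t$.

\medskip

\textbf{Cubic order}: along \eqref{eq:kernel} we have $Z_{ab}^\pm=O(|t|^2)$, and \eqref{eq:F} reduces to $F_{ab}=-i\re(c\,n_{ab}\cdot Z_{ab})+O(|t|^4)$. Using $v_a\times v_b=\theta_{ab}\,v_a\times n_{ab}$ in \eqref{eq:BCH}, we find
\begin{equation}
n_{ab}\cdot Z_{ab}=\theta_{ab}\,t-\frac16\theta_{ab}|v_a\times n_{ab}|^2\,t^3+O(|t|^4)\ .
\end{equation}
Closure gives $\sum A_{ab}\theta_{ab}=0$. Along the null directions we thus have
\begin{equation}
\label{eq:cubic}
S=\frac i3\re(c\kappa t^3)+O(|t|^4)\ ,\qquad\sum_{a<b}(j_{ab}-\lambda A_{ab})F_{ab}=-i\re(c\Delta t)+O(\lambda^{1/3}|t|^3)\ ,
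\end{equation}
where $\Delta=\sum_{a<b}\theta_{ab}\,j_{ab}$.

\subsection{The vertex on the caustic}

The cubic in \eqref{eq:cubic} has no critical point other than $t=0$. The stationary phase formula \eqref{eq:lemma}, proved in Appendix \ref{app:phase}, therefore applies. It expresses the leading term as a Gaussian integral times an integral over $t$, and it justifies doing the Gaussian integrals one after the other.

We split $Z=tv+Z'$ with $Z'\perp v$. The measure becomes $(4\pi)^{-16}|v|^2|c|^{-11}\,d^2t\,d^{11}u\,d^{11}\tilde u$. The Gaussian integral of \eqref{eq:quadratic} equals $(4\pi/\lambda)^{11}/|\det'Q|$. After a rescaling, the integral over $t$ equals $|c\lambda\kappa|^{-2/3}\E(w)$, where
\begin{equation}
\label{eq:umbilic}
\E(w)=\int_{\mathbb C}d^2t\ e^{\,i\re(t^3/3+wt)}\ ,\qquad w=-\frac{c^{2/3}\,\Delta}{(\lambda\kappa)^{1/3}}\ .
\end{equation}
Multiplying by the 16 choices of signs, we obtain the first result.

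\medskip

\textbf{Vertex amplitude}: \emph{take five points of $\R^3$ that do not lie on a sphere, no four being coplanar. For admissible spins in the range \eqref{eq:range},}
\begin{equation}
\label{eq:vertex_result}
V(j)=\frac{16\,|v|^2}{(4\pi)^5\,\kappa^{2/3}\,|\det'Q|}\left(\lambda\sqrt{1+\gamma^2}\right)^{-35/3}\left[\E(w)+O(\lambda^{-1/3})\right]\ .
\end{equation}

\medskip

The function $\E$ is the elliptic umbilic diffraction integral in its focal plane \cite{BNW}. It is real, smooth and invariant under $w\to e^{2\pi i/3}w$, so the branch of $c^{2/3}$ is irrelevant. Polar coordinates give
\begin{equation}
\label{eq:E0}
\E(0)=2\pi\int_0^\infty dr\ r\,J_0(r^3/3)=\frac{2\pi}{6^{1/3}}\,\frac{\Gamma(1/3)}{\Gamma(2/3)}\ .
\end{equation}
On the caustic, the amplitude thus exceeds the usual $\lambda^{-12}$ behavior \cite{Barrett} by a factor $\lambda^{1/3}$.

The sign of $\Delta$ encodes the signature. Lifting the 4-simplex by a small amount $\epsilon$ along its bending mode multiplies the areas by $1\pm\frac12\epsilon^2|v_a\times n_{ab}|^2$, to leading order, for a spacelike or timelike fourth direction. This gives $\Delta=\pm\lambda\kappa\epsilon^2$. Accordingly, the stationary points $t^2=\Delta/(\lambda\kappa)$ are rotations on the Euclidean side and boosts on the Lorentzian side. Formula \eqref{eq:vertex_result} is uniform as $\Delta$ passes through zero.

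\subsection{Gluing the two vertices}

By Section \ref{subsec:localization}, the integral \eqref{eq:glued} localizes where the vectors $k_an_a$ are a common rotation of the $n_a$. We write $k_a=\exp(-i\vartheta_a\cdot\sigma/2)$ with real $\vartheta_a\perp n_a$, so that $dk_a=d^2\vartheta_a/4\pi$ at the origin. The coordinate of $h_{0a}$ becomes $Z_a-\vartheta_a-\frac12\vartheta_a\times Z_a+\dots$, and \eqref{eq:quadratic} is replaced by
\begin{equation}
-\frac14\left[Q(u)+\bar Q(\tilde u)-2\,u\cdot\eta+|\vartheta|^2\right]\ ,\qquad\eta_a=\vartheta_a+i\,n_a\times\vartheta_a\ .
\end{equation}
Since $\eta\cdot v=0$, the null directions \eqref{eq:kernel} persist at each vertex. Integrating over $u$ at both vertices leaves the extra factor
\begin{equation}
e^{-\lambda N(\vartheta)/2}\ ,\qquad N(\vartheta)=|\vartheta|^2-\re\left(\eta\cdot Q^{-1}\eta\right)\ ,
\end{equation}
where $Q$ is inverted on $v^\perp$.

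The eight eigenvalues of $N$ follow from symmetry. An infinitesimal common rotation $\epsilon\in\R^3$ has $\vartheta_a=\epsilon-(\epsilon\cdot n_a)n_a$. For this $\vartheta$, equations \eqref{eq:forms} and \eqref{eq:closure} give $Q(\epsilon,\epsilon,\epsilon,\epsilon)^T=\eta$. Hence the three rotations lie in the kernel of $N$. Next, the orthogonal map $J:\vartheta_a\mapsto n_a\times\vartheta_a$ sends $\eta$ to $-i\eta$, so that
\begin{equation}
\label{eq:J}
N(\vartheta)+N(J\vartheta)=2|\vartheta|^2\ .
\end{equation}
The images of the rotations under $J$ therefore have eigenvalue $2$. A threefold symmetry of the tetrahedron preserves $N$. Its trace is $-1$ on the whole space and $0$ on each of these two triplets, so it rotates the remaining plane by $2\pi/3$. On this plane $N$ is thus a multiple of the identity, and \eqref{eq:J} fixes the multiple to be $1$.

The integrand of \eqref{eq:glued} is invariant under common rotations. We factor out their orbit, which has volume $8\pi^2(8/3)^{3/2}$, and keep the five orthogonal directions of $\vartheta$. The Hessian now has exactly four real null directions, labeled by $t_+$ and $t_-$. On them the cubic is $\frac i3\re[c\kappa(t_-^3-t_+^3)]$, so \eqref{eq:lemma} applies again. It gives the product of the leading terms of the two vertices, multiplied by
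\begin{equation}
\left(\frac{2\lambda}{4\pi}\right)^4\,8\pi^2\left(\frac83\right)^{3/2}\left(\frac{2\pi}\lambda\right)^{5/2}2^{-3/2}=8\pi^2\left(\frac{2\lambda}{3\pi}\right)^{3/2}\ .
\end{equation}
Inserting \eqref{eq:BW_constants} and \eqref{eq:E0} gives the second result.

\medskip

\textbf{Two-vertex amplitude}: \emph{for admissible spins in the range \eqref{eq:range},}
\begin{equation}
\label{eq:BW_result}
\A(j)=\frac{3^{67/6}\,(5-2\sqrt6)^8}{(2\pi)^{15/2}\,(1+\gamma^2)^{35/3}}\ \frac{\Gamma(1/3)^2}{\Gamma(2/3)^2}\ \lambda^{-131/6}\left[\frac{\E(w_+)\,\E(w_-)}{\E(0)^2}+O(\lambda^{-1/3})\right]\ ,
\end{equation}
\emph{where}
\begin{equation}
w_\pm=\left(\frac{3c^2}{2\lambda}\right)^{1/3}\left(\sum_{a=1}^4j_{0a}-\sqrt{\frac83}\sum_{1\leq a<b}j_{ab}^\pm\right)\ .
\end{equation}
\emph{If all the differences $j_f-\lambda_f$ are bounded, the square bracket in \eqref{eq:BW_result} is $1+O(\lambda^{-1/3})$.}

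\section{The crossing time}
\label{sec:crossing}

We adopt the definition used in \cite{Frisoni}, where $T$ is restricted to the first period of the phases in \eqref{eq:W}:
\begin{equation}
\label{eq:tau}
\tau_\alpha(m)=\frac{\int_0^{4\pi m/\gamma}dT\ T\,\mu_\alpha\,|W_\alpha|^2}{\int_0^{4\pi m/\gamma}dT\ \mu_\alpha\,|W_\alpha|^2}\ .
\end{equation}
The factor $\mu_\alpha$ is the measure in the resolution of the identity by the boundary states \cite{Oeckl,CDT}. In the parametrization of \cite{Frisoni} it reads
\begin{equation}
\label{eq:mu}
\mu_\alpha=\prod_{f=1}^{16}\frac{\lambda_f^{-\alpha/2}(1+2\lambda_f)}{64\pi^{7/2}}\left(e^{-\lambda_f^{\alpha+2}}-e^{-\lambda_f^\alpha(1+\lambda_f)^2}\right)\ .
\end{equation}
We fix $\alpha>0$ and let $m\to\infty$, keeping the dependence on $T$ in \eqref{eq:lambda}. It is convenient to set
\begin{equation}
M=\frac{m^2}{2\gamma}\ ,\qquad x=\frac T{2m}\ ,\qquad s=\frac\lambda M=(1+e^{-x})^2\ .
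\end{equation}
Then $x(s)=-\log(\sqrt s-1)$, and the range $0\leq x\leq2\pi/\gamma$ corresponds to $s\in I=[(1+e^{-2\pi/\gamma})^2,4]$.

\subsection{The probability distribution}

Let $p$ and $q$ be the elements of $\frac12\mathbb Z$ nearest to $\lambda$ and $\lambda/\sqrt6$. One term of \eqref{eq:W} has all angular spins equal to $p$ and all radial spins equal to $q$. It is admissible exactly when $p+3q$, or equivalently $p-q$, is an integer, and it is then given by \eqref{eq:BW_result}. Every other term has $|j_f-\lambda_f|\geq1/4$ on some link. By \eqref{eq:poly_bound}, the sum of all the other terms is $O(e^{-\delta\lambda^\alpha})\prod_fe^{\lambda_f^{\alpha+2}/2}$.

In $\mu_\alpha|W_\alpha|^2$, the factors $e^{\pm\lambda_f^{\alpha+2}}$ cancel. The measure leaves $\lambda^{16-8\alpha}$, the factors $d_{j_f}^2$ give $\lambda^{32}$, and $|\A|^2$ gives $\lambda^{-131/3}$. Up to a positive constant,
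\begin{equation}
\label{eq:density}
\mu_\alpha|W_\alpha|^2=\lambda^{13/3-8\alpha}\left[\left(1+O(\lambda^{-1/3})\right)\Theta(\lambda)+O(e^{-\delta\lambda^\alpha})\right]\ ,
\end{equation}
where
\begin{equation}
\label{eq:Theta}
\Theta(\lambda)=\sum_{\substack{p,q\in\frac12\mathbb Z\\p-q\in\mathbb Z}}\exp\left\{-\lambda^\alpha\left[4(\lambda-p)^2+2\cdot6^{-\alpha/2}(\lambda-\sqrt6\,q)^2\right]\right\}\ .
\end{equation}
We have extended the sum to all admissible pairs, since the added terms fit in the error.

\medskip

Equation \eqref{eq:density} holds whatever the angles $\zeta_f$ are. This proves that the boost angles in the boundary state do not affect the large-mass distribution, as argued in \cite{Frisoni}. If $\lambda$ is frozen at an admissible peak, as in the numerical computation of that paper, the leading term is constant in $T$ and gives its value $2\pi m/\gamma$. For varying $\lambda$, the distribution was approximated there by a step function, on the basis of the factor $\mu_\alpha$. The cancellation above removes that step. The distribution consists instead of narrow peaks, located where $\lambda$ and $\lambda/\sqrt6$ are both close to allowed spins.

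\medskip

To describe the peaks, we label each pair in \eqref{eq:Theta} by $\ell=p+\sqrt6\,q$ and write $\ell'=p-\sqrt6\,q$. The set $L$ of these labels has the basis $\{1,(1+\sqrt6)/2\}$. The points $(\ell,\ell')$ form a planar lattice whose cells have area $\sqrt6$. Multiplication by $\Omega^{\pm1}=5\pm2\sqrt6$ acts as $(p,q)\mapsto(5p\pm12q,\,5q\pm2p)$ and preserves $L$. The lattice is therefore invariant under
\begin{equation}
\label{eq:unit}
(\ell,\ell')\mapsto(\Omega\,\ell,\ \Omega^{-1}\ell')\ .
\end{equation}
Completing the square, the square bracket in \eqref{eq:Theta} becomes
\begin{equation}
\label{eq:square}
C_1\left(\lambda-\frac\ell2-C_3\,\ell'\right)^2+C_2\,\ell'^2\ ,
\end{equation}
with $C_1=4+2\cdot6^{-\alpha/2}$, $C_2=4/(1+2\cdot6^{\alpha/2})$ and $C_3=4/C_1-1/2$.

Let $\phi(s)$ be continuous on $I$ and zero outside. We substitute $\lambda=\ell/2+C_3\ell'+M^{-\alpha/2}y$ in each term of $\Theta$ and obtain
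\begin{equation}
\label{eq:test}
\int d\lambda\ \phi(\lambda/M)\,\Theta(\lambda)=M^{-\alpha/2}\int dy\sum_{(s_0,b)\in\Gamma_M}\phi(s)\,e^{-s^\alpha(C_1y^2+C_2b^2)}\ ,
\end{equation}
where
\begin{equation}
\Gamma_M=\left\{\left(\frac\ell{2M},\ M^{\alpha/2}\ell'\right):\ell\in L\right\}\ ,\qquad s=s_0+\frac{y+C_3b}{M^{1+\alpha/2}}\ .
\end{equation}
The cells of $\Gamma_M$ have area $\frac{\sqrt6}2M^{\alpha/2-1}$. This is why the behavior changes at $\alpha=2$.

\subsection{Crossing time for \texorpdfstring{$\alpha<2$}{alpha<2}}

Choose an integer $n$ such that $\Omega^{2n}$ is within a fixed factor of $M^{1+\alpha/2}$. Applying \eqref{eq:unit} $n$ times to the basis of $L$ gives a basis of $\Gamma_M$ whose two vectors have length $O(M^{(\alpha-2)/4})$. For $\alpha<2$, the sum in \eqref{eq:test} is thus a Riemann sum with vanishing mesh. At fixed $y$, passing from $s_0$ to $s$ only translates the lattice and applies a shear that tends to the identity. The summand has compact support in $s$, away from zero, and decays as a Gaussian in $b$ and $y$. Dominated convergence gives
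\begin{equation}
M^{\alpha-1}\int d\lambda\ \phi(\lambda/M)\,\Theta(\lambda)\ \longrightarrow\ \frac{2\pi}{\sqrt{6C_1C_2}}\int_Ids\ s^{-\alpha}\,\phi(s)\ .
\end{equation}
The error terms in \eqref{eq:density} are negligible in comparison. In the limit we may therefore replace $\Theta$ by a multiple of $s^{-\alpha}$, and the density becomes proportional to $s^{13/3-9\alpha}$.

\medskip

\textbf{Linear regime}: \emph{for $0<\alpha<2$, the distribution of $x=T/2m$ converges weakly to the density proportional to $(1+e^{-x})^{26/3-18\alpha}$ on $[0,2\pi/\gamma]$. In particular,}
\begin{equation}
\label{eq:tau_result}
\lim_{m\to\infty}\frac{\tau_\alpha(m)}m=\frac{2\int_0^{2\pi/\gamma}dx\ x\,(1+e^{-x})^{26/3-18\alpha}}{\int_0^{2\pi/\gamma}dx\ (1+e^{-x})^{26/3-18\alpha}}\ .
\end{equation}

\medskip

The density is constant for $\alpha=13/27$, and the limit is then $2\pi/\gamma$. For larger $\alpha$ the density increases with $x$ and the limit is strictly greater. For smaller $\alpha$ it is strictly smaller. The exponent contains the power $131/6$ from \eqref{eq:BW_result}, so the slope is sensitive to the spinfoam dynamics.

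\subsection{Crossing time for \texorpdfstring{$\alpha\geq2$}{alpha>=2}}

Fix $m_0>0$ and consider the masses
\begin{equation}
m_n=m_0\,\Omega^{n/2}=m_0(\sqrt2+\sqrt3)^n\ .
\end{equation}
At mass $m_n$, the peak labeled by $\Omega^n\ell$ has $s_0=s_\ell\equiv\gamma\ell/m_0^2$, which does not depend on $n$.

\medskip

For $\alpha=2$, the invariance \eqref{eq:unit} shows that $\Gamma_M$ is the same lattice for all $n$. Suppose that no $s_\ell$ is an endpoint of $I$, which excludes countably many $m_0$. By dominated convergence, $M$ times \eqref{eq:test} tends to
\begin{equation}
\sqrt{\frac\pi{C_1}}\ \sum_{\ell:\,s_\ell\in I}\frac{\phi(s_\ell)}{s_\ell}\,e^{-(\ell\ell')^2/13}\ .
\end{equation}
We include the factor $s^{-35/3}$ from \eqref{eq:density} and the Jacobian $|dx/ds|$. The distribution of $x$ then converges to a sum of atoms at the points $x(s_\ell)$, with weights proportional to
\begin{equation}
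\label{eq:atoms}
\pi_\ell=\frac{s_\ell^{-79/6}}{\sqrt{s_\ell}-1}\,e^{-(\ell\ell')^2/13}\ .
\end{equation}

\medskip

For $\alpha>2$, put $U(\ell)=C_2(\ell/2)^\alpha\ell'^2$. Among the labels with $s_\ell$ in or near $I$, only finitely many have $U$ below any given bound. Suppose that the minimum over $s_\ell\in I$ is attained at a single label $\ell_*$, with $s_{\ell_*}$ in the interior of $I$. For some fixed $\epsilon>0$, every other label with $s_\ell$ in a small neighborhood of $I$ then has $U(\ell)\geq U(\ell_*)+3\epsilon$.

At any $\lambda$, only the term of $\Theta$ with the nearest $p$ and $q$ can exceed $O(e^{-\delta\lambda^\alpha})$. If its label is $\Omega^n\ell$, then $\lambda=\Omega^n\ell/2+O(1)$, and the second term of \eqref{eq:square} damps it by $\exp[-\Omega^{n(\alpha-2)}U(\ell)(1+o(1))]$. Up to constants, the integral of the peak $\ell_*$ is thus at least
\begin{equation}
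M^{-\alpha/2}\exp\left[-\Omega^{n(\alpha-2)}\left(U(\ell_*)+\epsilon\right)\right]\ ,
\end{equation}
while the other peaks and the additive error in \eqref{eq:density} give at most
\begin{equation}
M\exp\left[-\Omega^{n(\alpha-2)}\left(U(\ell_*)+2\epsilon\right)\right]+Me^{-\delta M^\alpha}\ .
\end{equation}
The ratio of the second quantity to the first tends to zero, so the distribution concentrates at $x(s_{\ell_*})$.

\medskip

It remains to see that these limits depend on $m_0$. The integer $4\ell\ell'=(2p)^2-6(2q)^2$ is congruent to $3$ modulo $8$ if $2p$ and $2q$ are odd, and is divisible by $4$ if they are even. Hence $|\ell\ell'|\geq3/4$ for $\ell\neq0$, with equality at $\ell_0=(3+\sqrt6)/2$. Let $m_*$ be the value of $m_0$ for which $s_{\ell_0}$ is the lower endpoint of $I$, that is, $x(s_{\ell_0})=2\pi/\gamma$.

For $\alpha>2$ and $m_0=m_*$, the label $\ell_0$ is the unique minimizer. Indeed, $U\propto\ell^{\alpha-2}(\ell\ell')^2$, and every competitor has $\ell>\ell_0$. By the finiteness noted above, $\ell_0$ remains the unique minimizer for $m_0$ slightly below $m_*$, and $s_{\ell_0}$ is then interior. The limit of $\tau_\alpha(m_n)/m_n$ is $2x(\gamma\ell_0/m_0^2)$, which increases strictly to $4\pi/\gamma$ as $m_0$ increases to $m_*$.

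For $\alpha=2$, the atom $\ell_0$ leaves through $x=2\pi/\gamma$ as $m_0$ increases past $m_*$. The interior atoms vary continuously and their weights are uniformly summable. Any atom that enters at the same moment does so at $x=0$. The limiting mean therefore jumps strictly downward. This completes the proof of the last result.

\medskip

\textbf{Oscillating regime}: \emph{for $\alpha\geq2$, the ratio $\tau_\alpha(m)/m$ has no limit as $m\to\infty$. Under the conditions on $m_0$ stated above,}
\begin{equation}
\label{eq:tau_oscillating}
\lim_{n\to\infty}\frac{\tau_\alpha(m_n)}{m_n}=
\begin{cases}
2\sum_\ell\pi_\ell\,x(s_\ell)\big/\sum_\ell\pi_\ell&\text{for }\alpha=2\ ,\\[1mm]
2\,x(s_{\ell_*})&\text{for }\alpha>2\ ,
\end{cases}
\end{equation}
\emph{where the sums run over $s_\ell\in I$. These limits are periodic in $\log m_0$ with period $\log(\sqrt2+\sqrt3)$. For every $\alpha>2$,}
\begin{equation}
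\limsup_{m\to\infty}\frac{\tau_\alpha(m)}m=\frac{4\pi}\gamma\ .
\end{equation}

\medskip

This regime contains the values $\alpha=3,\dots,6$ considered in \cite{Frisoni}. For these values there are arbitrarily large masses at which the crossing time is nearly twice the estimate $2\pi m/\gamma$.

\section{Conclusions}

We have evaluated the two-vertex black-to-white hole amplitude at large spins, including its coefficient and the order of the error. Each vertex lies on an elliptic umbilic caustic, which separates Euclidean from Lorentzian 4-simplices. The vertex formula \eqref{eq:vertex_result} does not rely on the symmetry of the black hole triangulation, and it can be used for any generic zero-volume 4-simplex.

\medskip

The amplitude determines the large-mass crossing time for states that are sharp in the areas. The boost angles drop out, but the width of the state does not. For $\alpha<2$ many area eigenvalues contribute, and the crossing time is linear in the mass with slope \eqref{eq:tau_result}. For $\alpha\geq2$ the state resolves the mismatch between the discrete spins and the irrational area ratio $\sqrt6$. We read the resulting oscillations as a limit on how sharp a boundary state can usefully be on this triangulation, and not as a prediction about astrophysical black holes.

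\medskip

The results on the crossing time refer to the two-vertex truncation and to the definition \eqref{eq:tau}, with its measure and its restriction to one period. They do not cover the semiclassical states with $\alpha<0$ used in \cite{CD,CDT}. There, many spins interfere in \eqref{eq:W}, and the sum can be much smaller than the error term in \eqref{eq:BW_result}. Extending the analysis to those states, and to spinfoams with internal faces \cite{SRM,HQZ}, remains open.

\appendix

\section{Degenerate stationary phase}
\label{app:phase}

Let $F_f$ be finitely many smooth functions of $(x,y)\in\R^k\times\R^n$ near the origin, with $F_f(0)=0$ and $\re F_f\leq0$. Let $A_f>0$ and $S=\sum_fA_fF_f$. We assume that $dS(0)=0$ and that the quadratic part of $S$ is $-\frac12y\cdot Hy$ with $\det H\neq0$. We also assume that the cubic part $C(x)$ of $S(x,0)$ has no real critical point except $x=0$. Put $j_f=\lambda A_f+\lambda^{1/3}b_f$ with $b_f$ bounded, and let $\Lambda(x)$ be the linear part of $\sum_fb_fF_f(x,0)$. Then, for any smooth $a$ supported close enough to the origin,
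\begin{equation}
\label{eq:lemma}
\int dx\,dy\ a\,e^{\sum_fj_fF_f}=\lambda^{-k/3-n/2}\left[\frac{(2\pi)^{n/2}\,a(0)}{\sqrt{\det H}}\int dx\ e^{C(x)+\Lambda(x)}+O(\lambda^{-1/3})\right]\ ,
\end{equation}
uniformly in $b_f$. The integral over $x$ is defined by removing a smooth cut-off. The square root is continued from the positive definite matrices.

\medskip

The proof uses a standard dyadic decomposition. Put $\epsilon=\lambda^{-1/6}$, $d=2k+3n$ and $D_r(x,y)=(r^2x,r^3y)$. The functions
\begin{equation}
S_r=r^{-6}\,S\circ D_r\ ,\qquad\Lambda_r=r^{-2}\sum_fb_f\,F_f\circ D_r
\end{equation}
are smooth in $r$ through $r=0$, with $S_0=C(x)-\frac12y\cdot Hy$ and $\Lambda_0=\Lambda$. Let $\chi=\chi_1(x)\chi_2(y)$ be a cut-off that equals $1$ near the origin and is even in $y$. Set $\psi_0=\chi$ and $\psi_p=\chi-\chi\circ D_2$ for $p\geq1$. The functions $\psi_p\circ D_{1/(2^p\epsilon)}$ add up to $1$. The left side of \eqref{eq:lemma} therefore equals
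\begin{equation}
\label{eq:dyadic}
\epsilon^d\sum_{p\geq0}2^{pd}\,I_p(2^p\epsilon)\ ,\qquad I_p(r)=\int dx\,dy\ \psi_p\,(a\circ D_r)\,\exp\left(2^{6p}S_r+2^{2p}\Lambda_r\right)\ .
\end{equation}

For $|r|\leq2^p\epsilon$ and small $\epsilon$, the exponent in $I_p$ has non-positive real part. Indeed, it is a combination of the $F_f\circ D_r$ with the positive coefficients $(2^p/r)^6[A_f+(r/2^p)^4b_f]$. For $p\geq1$, the function $\psi_p$ is supported in a fixed shell on which $\nabla S_0\neq0$. Hence $|\nabla S_r|\geq\delta$ on the shell for $|r|\leq r_0$. We take the support of $a$ so small that the integrand vanishes for $|r|>r_0$.

For large $p$, the gradient of the exponent is then at least $\delta\,2^{6p}$ in modulus, and all its derivatives are $O(2^{6p})$. Each integration by parts gains a factor $2^{-6p}$, while each derivative in $r$ costs at most $2^{6p}$. For every $N$ we conclude that
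\begin{equation}
|\partial_r^2I_p(r)|\leq\mathrm{const}\times2^{-Np}\qquad\text{for }|r|\leq2^p\epsilon\ .
\end{equation}
For the finitely many small $p$ this bound is immediate. The substitution $y\to-y$ shows that $I_p$ is even in $r$. Hence $I_p(2^p\epsilon)-I_p(0)=O(2^{(2-N)p}\epsilon^2)$, and replacing each $I_p(2^p\epsilon)$ by $I_p(0)$ changes the sum in \eqref{eq:dyadic} by $O(\epsilon^2)=O(\lambda^{-1/3})$.

The remaining sum telescopes to $\lim_{p\to\infty}\int(\chi\circ D_{2^{-p}})\,e^{S_0+\Lambda}$. The same integration by parts shows that this limit exists and does not depend on $\chi$. It factorizes, and the integral over $y$ is $(2\pi)^{n/2}/\sqrt{\det H}$, by the Gaussian formula for non-singular $H$ with $\re H\geq0$ \cite[Theorem 7.6.1]{Hormander}. This proves \eqref{eq:lemma}.

\medskip

The Gaussian factor is continuous in $H$. In Section \ref{sec:computing}, $\re H$ is positive definite on the spinor variables. Adding a small positive quadratic form in the other variables makes the Gaussian integral absolutely convergent. We can then integrate one block at a time and remove the added form at the end.

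\section{The determinant}
\label{app:det}

Choose axes such that $e_a=\sqrt3\,n_a$ are the four vectors $(\pm1,\pm1,\pm1)$ whose entries have product $+1$. Every $X\in\R^{12}$ can be written uniquely as
\begin{equation}
X_a=\mathbf t+(\rho+D+\Sigma)\,e_a+\frac1{\sqrt2}\,\mathbf r\times e_a\ .
\end{equation}
Here $\rho$ is a number, $D$ is diagonal and traceless, and $\Sigma$ is symmetric with zero diagonal. We collect the entries of $\Sigma$ in the vector $\mathbf s=\sqrt2\,(\Sigma_{23},\Sigma_{31},\Sigma_{12})$. We have $\sum_ae_a=0$ and $\sum_ae_ae_a^T=4$, and the six differences $e_a-e_b$ are, up to sign, the cyclic permutations of $(0,2,\pm2)$. These facts and \eqref{eq:BW_normals} give
\begin{align}
|X|^2&=4\left(3\rho^2+\tr D^2+|\mathbf t|^2+|\mathbf s|^2+|\mathbf r|^2\right)\ ,\\
\sum_a(X_a\cdot n_a)^2&=\frac43\left(9\rho^2+|\mathbf t+\sqrt2\,\mathbf s|^2\right)\ ,\\
\sum_{1\leq a<b}|X_a-X_b|^2&=16\left(3\rho^2+\tr D^2+|\mathbf s|^2+|\mathbf r|^2\right)\ ,\\
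\sum_{1\leq a<b}\left((X_a-X_b)\cdot n_{ab}\right)^2&=4\left(12\rho^2+\tr D^2+2|\mathbf s|^2\right)\ ,\\
B(X)&=\mathbf t\cdot\sum_an_a\times X_a=\frac8{\sqrt6}\,\mathbf t\cdot\mathbf r\ .
\end{align}
The variable $\rho$ is the bending mode and drops out of $Q$. On the two-dimensional space of matrices $D$, the eigenvalue of $Q$ is $1+3/\sqrt6$, whose square is $\Omega/2$. On each of the three spaces $(t_i,s_i,r_i)$, $Q$ acts as
\begin{equation}
\begin{pmatrix}
2/3&-\sqrt2/3&-2i/\sqrt6\\
-\sqrt2/3&1/3+2/\sqrt6&0\\
-2i/\sqrt6&0&1+4/\sqrt6
\end{pmatrix}\ ,
\end{equation}
which has determinant $(10+4\sqrt6)/9=2\Omega/9$. Hence $\det'Q=(\Omega/2)(2\Omega/9)^3=4\Omega^4/729$.

\end{document}
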